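# Second-order asymptotics for the range of tree-valued branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the null-recurrent nearest-neighbour branching random walk on the rooted $b$-ary tree, indexed by a critical Galton–Watson tree with $n$ vertices whose offspring law is attracted to a $\gamma$-stable law, $\gamma\in(1,2]$. Duquesne, Khanfir, Lin and Torri proved that it visits $cn+o(n)$ sites. We find the next term. If $a_n$ is the scale of the height of the genealogical tree and $L$ is the number of visits to the root, the number of visited sites is $cn-cL\log_b a_n+O_{\mathbf P}(n/\sqrt{a_n})$. The same expansion holds uniformly along the depth-first exploration. We deduce a functional limit theorem for the fluctuations of the range, whose limit is the local time at zero of a Brownian snake. For finite variance, the fluctuations are negative, have order $n^{3/4}\log n$ and have an explicit non-Gaussian limit law. We also give a necessary and sufficient condition for $c>0$, valid for every nondegenerate critical offspring law.

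**Keywords** Branching random walk · Range · Fluctuations · Galton–Watson tree · Brownian snake · Local time

**Mathematics Subject Classification** 60J80 · 60G50 · 60F17 · 60J55

## 1 Introduction

The size of the range of a branching random walk (BRW) indexed by a large critical Galton–Watson tree (GW-tree) is well understood to first order. Le Gall and Lin [14] proved a law of large numbers in $\mathbb Z^d$. Duquesne, Khanfir, Lin and Torri [12] proved one for the null-recurrent BRW on the $b$-ary tree. They also showed that the rescaled range converges to a reflected version of the Brownian cactus of Curien, Le Gall and Miermont [7].

The convergence to the cactus has since been extended to random environments by Duquesne and Khanfir [11], and to general branching mechanisms by Duquesne and Rebei [13]. These two extensions concern the metric and the occupation measure of the range rather than its cardinality. Little is known about the fluctuations of the cardinality. In $\mathbb Z^d$ with $d>16$, Bai and Hu [2] obtained a Gaussian limit for a stationary version of the range, indexed by an infinite tree with geometric offspring.

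In this paper we determine the fluctuations in the model of [12], for the tree conditioned on its size and for all offspring laws covered by the law of large numbers of [12].

We now describe the results. Fix $b\ge2$ and let $\mathbb W$ be the tree of finite words on $\{1,\dots,b\}$, rooted at the empty word $\varnothing$. From a word $y\ne\varnothing$, the walk moves to the parent of $y$ with probability $1/2$ and to each child with probability $1/(2b)$. From $\varnothing$ it moves to a uniform child.

Let $\mu$ be an offspring law with generating function $\varphi$. Throughout, $\mu$ has mean $1$ and $\mu(1)<1$. Set
$$\Psi(z)=\varphi(1-z)-1+z,\qquad \theta(z)=\sqrt{\Psi(z)/z},\qquad z\in(0,1].$$
Our first two theorems use the following assumption.

**(H)** $\mu$ is aperiodic and belongs to the domain of attraction of a $\gamma$-stable law, $\gamma\in(1,2]$.

This is the assumption of [12], except that infinite variance is also allowed when $\gamma=2$. Under (H), $\Psi$ is regularly varying at $0$ with index $\gamma$. We set
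$$x_n=\min\{x\in\mathbb N^*:\Psi(1/x)\le 1/n\},\qquad a_n=\frac n{x_n},\qquad r_n=\sqrt{a_n},\qquad \ell_n=\frac n{\sqrt{a_n}}=x_nr_n .$$
Up to asymptotic equivalence, $(a_n)$ is the sequence of [12]. It is regularly varying with index $(\gamma-1)/\gamma$.

Let $\tau$ be a GW-tree with offspring law $\mu$, and list its vertices $u_0,u_1,\dots$ in depth-first order. Let $(Y_v)_{v\in\tau}$ be the $\tau$-indexed walk started at $\varnothing$, and write $\mathbf P_n=\mathbf P(\,\cdot\mid\#\tau=n)$. Set
$$R(k)=\#\{Y_{u_i}:i<k\},\qquad L(k)=\#\{i<k:Y_{u_i}=\varnothing\}.$$
Let $c=c_{\mu,b}$ be the constant of [12]. It is a non-return probability, defined for every critical $\mu$ and recalled in Section 3.2. Theorem 1.1 of [12] states that $\max_{k\le n}|R(k)-ck|/n\to0$ in $\mathbf P_n$-probability. Our first result sharpens this. We write $\xi_n=O_{\mathbf P}(y_n)$ when the laws of $\xi_n/y_n$ are tight.

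**Theorem 1.1.** *Assume (H). Then, under $\mathbf P_n$,*
$$\max_{0\le k\le n}\big|R(k)-ck+c\,L(k)\log_ba_n\big|=O_{\mathbf P}\Big(\frac n{\sqrt{a_n}}\Big).$$

The correction term exceeds the error by a factor of order $\log n$. To state this, let $H$ be the normalised excursion of the $\gamma$-stable height process [10], which is positive on $(0,1)$. Given $H$, let $(W_s)_{s\in[0,1]}$ be the continuous centred Gaussian process with covariance $\min_{[s,t]}H$ for $s\le t$. The lengths $|Y_v|$ are distributed as the absolute values of a simple BRW on $\mathbb Z$. Marzouk's invariance principle [15, Theorem 1] therefore gives, under (H) and $\mathbf P_n$,
$$\big(r_n^{-1}|Y_{u_{\lfloor ns\rfloor}}|\big)_{s\in[0,1]}\xrightarrow{\ \text{(law)}\ }(|W_s|)_{s\in[0,1]},\tag{1}$$
where $u_n=u_0$. Processes are viewed in the Skorokhod space, and all our limits are continuous.

**Theorem 1.2.** *Assume (H). As $\varepsilon\to0$, the processes*
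$$\mathcal L^\varepsilon_s=\frac1{2\varepsilon}\int_0^s\mathbf 1_{\{|W_t|<\varepsilon\}}\,dt$$
*converge uniformly in probability to a continuous process $\mathcal L$, and a.s. $\mathcal L_s>0$ for all $s>0$. Under $\mathbf P_n$, jointly with (1),*
$$\Big(\frac{L(\lfloor ns\rfloor)}{\ell_n},\ \frac{R(\lfloor ns\rfloor)-cns}{\ell_n\log_bn}\Big)_{s\in[0,1]}\xrightarrow{\ \text{(law)}\ }\Big(\mathcal L_s,\ -c\,\frac{\gamma-1}{\gamma}\,\mathcal L_s\Big)_{s\in[0,1]}.$$

The variable $\mathcal L_1$ can be read from the limiting cactus of [12]; see Remark 5.1.

Suppose that $\mu$ has finite variance $\sigma^2$. Then $a_n\sim\sqrt{2n}/\sigma$ and $H$ is $\sqrt2$ times the standard Brownian excursion. So $\mathcal L_1$ is $2^{1/4}$ times the density at $0$ of the integrated super-Brownian excursion. By [5, 6], that density has the law of $2^{1/4}/(3\sqrt{\mathsf S})$, where $\mathbf E[e^{-\lambda\mathsf S}]=e^{-\lambda^{2/3}}$. Theorem 1.2 thus yields
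$$\frac{R(n)-cn}{n^{3/4}\log_bn}\xrightarrow{\ \text{(law)}\ }-\frac{2^{1/4}c\sqrt\sigma}{6\sqrt{\mathsf S}} .$$

Our last result concerns the constant. It is shown in [12] that $c>0$ if $\sum_k k(\log k)^{2+\varepsilon}\mu(k)<\infty$ for some $\varepsilon>0$. The exact condition is the following.

**Theorem 1.3.** *For every critical $\mu$ with $\mu(1)<1$ and every $b\ge2$,*
$$c_{\mu,b}>0\iff\int_0^1\sqrt{\Psi(z)}\;z^{-3/2}\,dz<\infty .$$

In particular $c>0$ under (H). If $\mu(k)\asymp k^{-2}(\log k)^{-1-\alpha}$ with $\alpha>0$, then $c>0$ exactly when $\alpha>2$.

To prove Theorem 1.1, we cut the BRW into its excursions above each level, which we call clusters. On average, a cluster visits about $2c$ sites at each large height above its starting point. We count the visited sites of length $s$ through the clusters that start at level $s-m$, where $b^m\approx x_n$. This choice of $m$ balances the variance of the count against the overlaps between clusters. The first $\log_b\ell_n$ levels of $\mathbb W$ contain only $O(\ell_n)$ sites, so the clusters starting below level $\log_b(\ell_n/x_n)=\frac12\log_ba_n$ drop out of the count. There are about $L$ of them per level, which accounts for the term $cL\log_ba_n$. We do not identify the remaining $O_{\mathbf P}(\ell_n)$ term.

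Several of our tools come from earlier work. Metz-Donnadieu [16] uses excursions above a level for labelled trees, and Abraham and Le Gall [1] developed a continuous excursion theory. Lemma 3.1 is a discrete form of the first integral of $v''=2\Psi(v)$, which also underlies the Sheu condition in [13]. Lemma 3.3 uses a last-visit decomposition of the kind used by Zhu [18] in $\mathbb Z^d$. Mirror symmetry and local limit theorems are classical tools for conditioning on the size, as in [14]. For finite variance, the convergence of $L(n)/\ell_n$ is part of the known results on vertical profiles [5, 6, 8].

### Organization of the paper

Section 2 defines clusters and collects standard estimates. Section 3 studies a single cluster and proves Theorem 1.3. In Section 4 we prove the expansion for an unconditioned forest and then transfer it to $\mathbf P_n$, which gives Theorem 1.1. Theorem 1.2 is proved in Section 5.

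The letter $C$ denotes finite constants that depend only on $\mu$, $b$ and any indicated subscripts.

## 2 Marked forests and their clusters.

### 2.1 Definitions.

Consider a forest of finitely many independent GW-trees, with vertices $u_0,\dots,u_{T-1}$ in depth-first order. We call $i$ the *rank* of $u_i$, and we write $[i,k)$ for the *interval* $\{u_i,\dots,u_{k-1}\}$.

Each vertex $v$ carries three independent marks: its number of children $k_v$, a uniform sign $\epsilon_v$ and a uniform letter $\alpha_v\in\{1,\dots,b\}$. Roots are placed at $\varnothing$. Let $v$ have parent $v'$. If $\epsilon_v=1$ or $Y_{v'}=\varnothing$, then $Y_v$ is $Y_{v'}$ followed by $\alpha_v$. Otherwise $Y_v$ is $Y_{v'}$ with its last letter removed. This constructs the BRW. We call $h(v)=|Y_v|$ the *level* of $v$, and we write $Y(A)=\{Y_v:v\in A\}$.

**Definition 2.1.** An *ascent* is a vertex whose level exceeds that of its parent. The *cluster* $\mathcal C_v$ of an ascent $v$ consists of $v$ and of its descendants $w$ such that $h\ge h(v)$ on the path from $v$ to $w$. We denote by $\mathcal A_j(k)$ the set of ascents of level $j$ and rank less than $k$, and we set $U_j(k)=\#\mathcal A_j(k)$.

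All positions in $\mathcal C_v$ have the prefix $Y_v$. After removing it, we obtain a copy of the *generic cluster* $\mathcal C$. This is the BRW started from one particle at $\varnothing$, modified so that a child with sign $-1$ of a particle at $\varnothing$ is killed. We use the following notation.

- $Z$ is the number of killed children, which we call *exits*.
- $d$ is the number of children with sign $+1$ of particles at $\varnothing$. Their clusters $\mathcal C^1,\dots,\mathcal C^d$ are the *subclusters* of $\mathcal C$.
- $V_m=V_m(\mathcal C)$ is the number of words of length $m$ visited by $\mathcal C$, and $\rho_m=\mathbf E[V_m]$.

By criticality, the mean number of particles of $\mathcal C$ at $\varnothing$ is the mean number of visits of a simple random walk to $0$ before it hits $-1$, namely $2$. Reveal the $d+Z$ signs of their children in depth-first order. Wald's identities give
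$$\mathbf E[d]=\mathbf E[Z]=1,\qquad \mathbf E[(d-Z)^2]=2.\tag{2}$$

**Lemma 2.2.** *Let $f$ be a function of a cluster and let $j,N\ge1$.*

*(i) If $f\ge0$, then $\mathbf E\sum_{v\in\mathcal A_j(N)}f(\mathcal C_v)=\mathbf E[U_j(N)]\,\mathbf E[f(\mathcal C)]$ and $\mathbf E\sum_{i\le d}f(\mathcal C^i)=\mathbf E[f(\mathcal C)]$.*

*(ii) If $f(\mathcal C)$ is centred and square integrable, then*
$$\mathbf E\max_{k\le N}\Big(\sum_{v\in\mathcal A_j(k)}f(\mathcal C_v)\Big)^2\le4\,\mathbf E[U_j(N)]\,\mathbf E[f(\mathcal C)^2],\qquad \mathbf E\Big(\sum_{i\le d}f(\mathcal C^i)\Big)^2=\mathbf E[f(\mathcal C)^2].$$

**Proof.** List the ascents of level $j$ as $v_1,v_2,\dots$ in depth-first order. The parent of $v_i$ has level $j-1$, so the earlier clusters of level $j$ contain neither $v_i$ nor any of its descendants.

Fix a potential vertex $v$. The event that $v_i=v$ and has rank less than $N$ depends neither on $k_v$ nor on the marks of the strict descendants of $v$. On this event, the same is true of $\mathcal C_{v_1},\dots,\mathcal C_{v_{i-1}}$. Hence, given this event and these clusters, $\mathcal C_{v_i}$ has the law of $\mathcal C$.

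This proves the first identity. It also shows that the partial sums in (ii) form a martingale indexed by $i$, to which Doob's inequality applies. The same argument applies to subclusters, with $\mathbf E[d]=1$. ∎

### 2.2 Estimates on Galton–Watson forests.

The function $\Psi$ is convex, and $\Psi(z)/z^2=\int_0^1(1-t)\varphi''(1-tz)\,dt$ is nonincreasing. Consequently
$$\theta\text{ is nondecreasing and }\sqrt{\mu(0)z}\le\theta(z)\le1.\tag{3}$$

Assume (H) for the rest of this section. Then $\theta$ is regularly varying with index $(\gamma-1)/2\in(0,\frac12]$, and
$$\sqrt{\mu(0)n}\le x_n\le n,\qquad \theta(1/x_n)\le1/r_n,\qquad r_n\theta(1/x_n)\to1.\tag{4}$$
We shall often use the fact that a regularly varying function of nonzero index, evaluated along a geometric sequence, sums like a geometric series.

Let $S$ be the random walk with step law $\mu(\cdot+1)$, and let $T_p$ be the total size of $p$ independent GW-trees. Gnedenko's local limit theorem [4, Section 8.4] gives
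$$\sup_y\mathbf P(S_n=y)\le C/x_n,\qquad x_n\mathbf P(S_n=-1)\to\kappa\in(0,\infty).\tag{5}$$
Kemperman's formula [17, Section 6.1] states that $\mathbf P(T_p=t)=\frac pt\mathbf P(S_t=-p)$. In particular,
$$\mathbf P(\#\tau=n)\sim\kappa/(nx_n).\tag{6}$$

**Lemma 2.3.** *Assume (H). For all $n,p,t\ge1$ and $\eta>0$, the following hold.*

*(i) $\mathbf E\max_{k\le n}|S_k|\le Cx_n$.*

*(ii) $\mathbf P(T_p=t)\le C/t$.*

*(iii) If $p\ge\eta x_n$, then $\mathbf P(T_p=t)\le C_\eta/n$.*

**Proof.** We have $\mathbf E[e^{-S_1/x_n}]=1+e^{1/x_n}\Psi(1-e^{-1/x_n})\le1+e/n$. Therefore $\mathbf E|S_n|=2\mathbf E[S_n^-]\le2e^ex_n$. Doob's inequality $\mathbf E\max_{k\le n}|S_k|\le8\mathbf E|S_n|$ for independent centred steps [9, Theorem VII.5.1] gives (i).

If $S_t=-p$ with $t\ge2$, one half of the walk has increment at most $-p/2$. Apply Markov's inequality and (i) to that half, and (5) to the other. This gives $\mathbf P(S_t=-p)\le C/p$, which proves (ii).

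By (6), $\#\tau$ has span $1$ and $\mathbf P(\#\tau>n)\sim\gamma\kappa/x_n$. So $T_{\lceil\eta x_n\rceil}/n$ converges to a stable law of index $1/\gamma$, and the local limit theorem gives (iii) for $p=\lceil\eta x_n\rceil$. Finally, $\sup_t\mathbf P(T_p=t)$ is nonincreasing in $p$. ∎

## 3 The range of a cluster.

### 3.1 Exits.

For $z\in[0,1]$, set $G(z)=1-\mathbf E[(1-z)^Z]$ and $\Lambda(z)=z-G(z)$. By (2), $\Lambda$ is nonnegative and nondecreasing.

**Lemma 3.1.** *For all $z\in(0,1]$, $\ \frac14z\theta(z)\le\Lambda(z)\le2z\theta(z)$.*

**Proof.** A child of the first particle is an exit with probability $1/2$. Otherwise it starts a subcluster, and each exit of this subcluster starts an independent copy of $\mathcal C$. Hence $G(z)=\bar z-\Psi(\bar z)$, where $\bar z=\frac12\big(z+G(G(z))\big)\in[z/2,z]$. Equivalently,
$$\Lambda(z)-\Lambda(G(z))=2\Psi(\bar z).$$
In particular $\Lambda>0$ on $(0,1]$, so the iterates $z_i=G^{\circ i}(z)$ decrease to $0$. Since $\Lambda(z_i)=z_i-z_{i+1}$, we get
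$$2\Psi(z_i/2)(z_i-z_{i+1})\le\Lambda(z_i)^2-\Lambda(z_{i+1})^2\le4\Psi(z)(z_i-z_{i+1}).$$
Summing over $i$ gives $\Lambda(z)^2\le4z\Psi(z)$ and
$$\Lambda(z)^2\ge2\int_0^z\Psi(t/2)\,dt\ge z\Psi(z/4)\ge z\Psi(z)/16.\qquad∎$$

Let $g_j$ be the probability that a simple BRW on $\mathbb Z$, indexed by $\tau$ and started at $0$, reaches $-j$. The numbers of particles that are the first on their ancestral line to reach $-1,-2,\dots$ form a GW process with offspring variable $Z$. Thus $g_j=G^{\circ j}(1)$.

**Lemma 3.2.** *Assume (H). For all $K>0$ and $j\ge1$,*
$$\limsup_{n\to\infty}x_n\,g_{\lfloor Kr_n\rfloor}\le CK^{-2/(\gamma-1)},\qquad \mathbf P(V_j>0)\le2g_{\lceil j/2\rceil}/j.$$

**Proof.** By Lemma 3.1, the sequence $(g_j)$ has at most $1+4/\theta(2^{-i-1})$ terms in $(2^{-i-1},2^{-i}]$. Summing over $i$ shows that $g_j\le z$ as soon as $j\ge C/\theta(z)$. Since $\theta(\lambda/x_n)\sim\lambda^{(\gamma-1)/2}/r_n$ for each $\lambda>0$, the first bound follows.

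Let $\pi_i$ be the probability that a simple BRW started at $i$ and killed at $-1$ reaches $j$. Then $\pi_{-1}=0$. A union bound over the children gives $\pi_i\le(\pi_{i-1}+\pi_{i+1})/2$ for $0\le i<j$. By convexity,
$$\mathbf P(V_j>0)=\pi_0\le\frac{\pi_i}{i+1}\le\frac{g_{j-i}}{i+1}.$$
Take $i=\lfloor j/2\rfloor$. ∎

### 3.2 The constant $c$ and the proof of Theorem 1.3.

We recall the definition of $c$ from [12, Section 3.5]. Let $\mathbb W^*$ be the infinite tree in which every site has one parent and $b$ children. Let $(X_t)_{t\ge0}$ be the walk started at a site $o$ that moves to the parent with probability $1/2$ and to each child with probability $1/(2b)$.

Attach to $X_0$ a number of particles with law $\mu$. Attach to each $X_t$, $t\ge1$, a number of particles with law $i\mapsto\sum_{l>i}\mu(l)$. Each attached particle makes one step of the walk and then starts an unconditioned BRW. All these choices are independent. Then $c=\mathbf P(\mathcal N)$, where $\mathcal N$ is the event that none of these BRWs visits $o$.

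**Lemma 3.3.** $\lim_{m\to\infty}\rho_m=2c$.

**Proof.** Let $o_m$ be the $m$-th ancestor of $o$. Let $\mathcal N_{m,t}$ be the event that the BRWs attached to $X_0,\dots,X_t$ do not visit $o$ when they are killed at $o_{m+1}$. These events decrease in $m$ and in $t$, and $\bigcap_m\mathcal N_{m,m}=\mathcal N$.

By symmetry, $b^{-m}\rho_m$ is the probability that a BRW started at $o_m$ and killed at $o_{m+1}$ visits $o$. Decompose this event according to the last particle at $o$ in depth-first order. By the many-to-one formula, the numbers of younger siblings along an ancestral line are independent with law $i\mapsto\sum_{l>i}\mu(l)$. Moreover, reversing a path from $o_m$ to $o$ multiplies its probability by $b^m$. Hence
$$\rho_m=\mathbf E\sum_{t\in I_m}\mathbf 1_{\mathcal N_{m,t}},$$
where $I_m$ is the set of times at which $X$ is at $o_m$ before it hits $o_{m+1}$.

All these times are at least $m$. By the strong Markov property, $\#I_m$ is geometric with mean $2$ and is independent of $\mathcal N_{m,m}$. Therefore
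$$\mathbf E[\#I_m\mathbf 1_{\mathcal N}]\le\rho_m\le\mathbf E[\#I_m\mathbf 1_{\mathcal N_{m,m}}]=2\mathbf P(\mathcal N_{m,m}).$$
By Cauchy–Schwarz, the two bounds differ by at most $C\,\mathbf P(\mathcal N_{m,m}\setminus\mathcal N)^{1/2}$, which tends to $0$. ∎

**Proof of Theorem 1.3.** Fix a word $y$ of length $m$. Let $w_i$ be the probability that the killed BRW defining $\mathcal C$ visits $y$ when it starts from the prefix of $y$ of length $i$. Then $w_m=1$ and $\rho_m=b^mw_0>0$. Set $w_{-1}=0$.

A child that steps off the path to $y$ starts a cluster, whose exits return to the position of its parent. So for $0\le i<m$,
$$w_i=z_i-\Psi(z_i),\qquad\text{where } z_i=\tfrac12w_{i-1}+\tfrac1{2b}w_{i+1}+\tfrac{b-1}{2b}G(w_i).$$
Put $e_i=2b\Psi(z_i)+(b-1)\Lambda(w_i)$. The equation becomes $w_{i+1}-bw_i=w_i-bw_{i-1}+e_i$, so
$$w_{i+1}=bw_i+w_0+\sum_{s=0}^ie_s.\tag{7}$$
In particular $w_s\le b^{s-i}w_i$ for $s\le i$.

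The concavity of $z-\Psi(z)$ gives $w_i\le z_i\le w_i/(1-\mu(0))$. Hence $\Psi(z_i)\le C\Psi(w_i)\le Cw_i\theta(w_i)$. By Lemma 3.1, it follows that $\frac14w_i\theta(w_i)\le e_i\le Cw_i\theta(w_i)$. Since $\theta$ is nondecreasing, (7) yields
$$1+\frac{\theta(w_i)}{4b}\le\frac{w_{i+1}}{bw_i}\le1+b^{-i}+C\theta(w_i).\tag{8}$$
As $\theta\le1$, there is $B>b$, independent of $m$, such that $B^{i-m}\le w_i\le b^{i-m}$. Multiplying (8) over $0\le i<m$ gives
$$\prod_{t=1}^m\Big(1+\frac{\theta(B^{-t})}{4b}\Big)\le\frac1{\rho_m}\le\exp\Big(2+C\sum_{t=1}^m\theta(b^{-t})\Big).$$
By monotonicity, each of the series $\sum_t\theta(B^{-t})$ and $\sum_t\theta(b^{-t})$ converges if and only if $\int_0^1\theta(z)\,dz/z<\infty$. We conclude by Lemma 3.3. ∎

### 3.3 Variance and overlap estimates.

For $m\ge0$, define the overlap
$$\Gamma_{m+1}(\mathcal C)=\sum_{i\le d}V_m(\mathcal C^i)-V_{m+1}(\mathcal C)\ge0 .$$
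By Lemma 2.2, $\mathbf E[\Gamma_{m+1}]=\rho_m-\rho_{m+1}$. So $\rho_m$ decreases from $\rho_0=1$ to $2c$, and
$$\sum_{p>m}\mathbf E[\Gamma_p]=\rho_m-2c.\tag{9}$$

**Proposition 3.4.** *Assume (H). For all $m\ge0$,*
$$\mathbf E[V_m^2]\le Cb^m\theta(b^{-m}),\qquad 0\le\rho_m-2c\le C\theta(b^{-m}).$$

**Proof.** *Step 1: a truncated moment of $d$.* For $t\ge1$, set $\chi_t(s)=\min(s,s^2/t)$. This function is increasing on $[0,\infty)$, and $\chi_t(s+s')\le4\chi_t(s)+4\chi_t(s')$. For integers $k\ge2$,
$$t\Big(\big(1-\tfrac1t\big)^k-1+\tfrac kt\Big)=\sum_{i<k}\Big(1-\big(1-\tfrac1t\big)^i\Big)\ge(1-e^{-1})\min\big(1,\tfrac kt\big)\frac{k-1}2\ge\frac{\chi_t(k)}7 .$$
Hence $\mathbf E[\chi_t(Z)]\le7t\Lambda(1/t)+1/t$. Using $d\le Z+|d-Z|$, together with (2), (3) and Lemma 3.1, we obtain
$$\mathbf E[\chi_t(d)]\le4\mathbf E[\chi_t(Z)]+8/t\le C\theta(1/t).\tag{10}$$

*Step 2: the second moment.* Set $t=b^{m+1}$ and write
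$$\Sigma:=\sum_{i\le d}V_m(\mathcal C^i)=\rho_md+M.$$
By Lemma 2.2 (ii), $\|M\|_2\le\|V_m\|_2$. Moreover $V_{m+1}\le\min(t,\Sigma)\le\min(t,d)+|M|$. Since $\min(t,d)^2\le t\chi_t(d)$, (10) gives
$$\|V_{m+1}\|_2\le\|V_m\|_2+C\big(b^{m+1}\theta(b^{-m-1})\big)^{1/2}.$$
The function $t\mapsto t\theta(1/t)$ is regularly varying with positive index. Summing over $m$ proves the first bound.

*Step 3: the overlap.* Let $\mathcal V_i$ be the set of words of length $m+1$ visited by $\mathcal C^i$, viewed as a part of $\mathcal C$. Then $\#\mathcal V_i=V_m(\mathcal C^i)$ and $\Gamma_{m+1}\le\sum_{i<i'}\#(\mathcal V_i\cap\mathcal V_{i'})$.

Condition on the genealogy and the signs. The sets $\mathcal V_i$ depend on disjoint families of letters, so they are independent. Adding a constant modulo $b$ to all the letters of $\mathcal C^i$ at a given level preserves their law and preserves $\#\mathcal V_i$. These operations act transitively on words of length $m+1$. So if we also condition on all the cardinalities, the $\mathcal V_i$ remain independent, and each word belongs to $\mathcal V_i$ with probability $\#\mathcal V_i/t$.

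The conditional mean of $\Gamma_{m+1}$ is therefore at most $\Sigma^2/t$. It is also at most $\Sigma$. By Steps 1 and 2,
$$\mathbf E[\Gamma_{m+1}]\le\mathbf E[\chi_t(\Sigma)]\le4\mathbf E[\chi_t(d)]+4\mathbf E[M^2]/t\le C\theta(b^{-m}).$$
Since $\theta$ has positive index, (9) gives the second bound. ∎

## 4 Expansion of the size of the range.

We assume (H) from now on, and we write $x,r,\ell$ for $x_n,r_n,\ell_n$. Recall that
$$\ell=xr=n/r=\sqrt{nx},\qquad x(\log n)^2=o(\ell).$$
In Sections 4.1 and 4.2 we work with a forest $F_n$ of $x$ independent unconditioned trees, whose total size is denoted by $T$.

### 4.1 Levels in a forest.

**Lemma 4.1.** *In $F_n$, we have $T=O_{\mathbf P}(n)$, the largest level is $O_{\mathbf P}(r)$, and the largest generation is $O_{\mathbf P}(x)$.*

**Proof.** Kemperman's formula and (5) give $\mathbf P(T>Kn)\le Cx_n/x_{Kn}$ for integers $K\ge1$. Level $j$ is reached with probability at most $2xg_j$, so Lemma 3.2 gives the second claim. The probability $p_k$ that $\tau$ survives $k$ generations satisfies $p_{k+1}=p_k-\Psi(p_k)\le p_k-\mu(0)p_k^2$. Thus $p_k\le C/k$, which gives the last claim. ∎

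The next lemma is a discrete Tanaka estimate. Set $U_0=L$ and $N_q(k)=\#\{i<k:h(u_i)<q\}$.

**Lemma 4.2.** *For all integers $K,q\ge1$ and $j\ge0$,*
$$\mathbf E\max_{k\le T\wedge Kn}|U_{j+1}(k)-U_j(k)|\le C_Kx,\tag{11}$$
$$\mathbf E\max_{k\le T\wedge Kn}|N_q(k)-(2q-1)L(k)|\le C_Kq^2x.\tag{12}$$
*Moreover,*
$$L(T)=O_{\mathbf P}(\ell),\qquad\max_{k\le T}\Big|\sum_{j\ge1}U_j(k)-\frac k2\Big|=O_{\mathbf P}(\ell).\tag{13}$$

**Proof.** We introduce the following quantities.

- $\nu(k)\le x$ is the number of roots in $[0,k)$.
- $D_j(k)$ is the number of vertices of level $j-1$ in $[0,k)$ whose parent has level $j$.
- $\Pi_j(k)$ is the number of vertices outside $[0,k)$ whose parent is in $[0,k)$ and has level at least $j$.
- $S^j(k)=\sum_{i<k}(k_{u_i}-1)\mathbf 1_{\{h(u_i)\ge j\}}$.
- $B_j(k)=U_{j+1}(k)-D_j(k)$, for $j\ge1$.

Counting the children of the vertices of level at least $j$ in $[0,k)$ gives $S^j=D_j-U_j+\Pi_j$ for $j\ge1$. Counting the children of the vertices of level $0$ in the same way, we obtain
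$$U_{j+1}-U_j=B_j+S^j-\Pi_j\quad(j\ge1),\qquad U_1-U_0=(S^0-S^1)-(\Pi_0-\Pi_1).$$

We bound the expected maximum over $k\le T\wedge Kn$ of the absolute value of each term. The process $S^j$ sums a predictably chosen subsequence of i.i.d. steps of $S$. By Lemma 2.3 (i), it contributes at most $C_Kx$. So does $\Pi_j$, since $0\le\Pi_j\le\Pi_0=\nu+S^0$. Next, $B_j(k)$ is the sum of the signs of the vertices of $[0,k)$ whose parent has level $j$. Thus $B_j$ and $\sum_{j\ge1}B_j$ are martingales with increments bounded by $1$. By (4), each contributes at most $2\sqrt{Kn}\le C_Kx$. This proves (11).

Sorting the vertices by their last step gives
$$N_q=\nu+\sum_{j=1}^{q-1}U_j+\sum_{j=1}^q(U_{j+1}-B_j),$$
and (12) follows from (11). Take $q=\lceil r\rceil$ in (12). Since $N_q\le T$ and $r^2x=n$, we get $L(T)=O_{\mathbf P}(\ell)$. Finally, letting $q\to\infty$ in the last display gives
$$2\sum_{j\ge1}U_j(k)=k-\nu(k)+U_1(k)+\sum_{j\ge1}B_j(k),$$
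which completes the proof of (13). ∎

### 4.2 The range of a forest.

For a set $A$ of vertices, define
$$\Delta_n(A)=\#Y(A)-c\,\#A+c\log_b(a_n)\,\#\{v\in A:Y_v=\varnothing\}.$$
For any set function $\Delta$ and any forest $F$, let $\|\Delta\|_F$ be the maximum of $|\Delta(I\cup I')|$ over all pairs of intervals $I,I'$ of $F$.

**Proposition 4.3.** $\|\Delta_n\|_{F_n}=O_{\mathbf P}(\ell)$.

**Proof.** Take $n$ large and set
$$m=\lceil\log_bx\rceil,\qquad q=\lceil\log_br\rceil\ge1,\qquad J=m+q.$$
Then $\ell\le b^J\le b^2\ell$. By Proposition 3.4 and (4),
$$\mathbf E[V_m^2]\le Cx/r,\qquad0\le\rho_m-2c\le C/r.\tag{14}$$
We compare the range with
$$Q(k)=\sum_{j\ge q}\ \sum_{v\in\mathcal A_j(k)}V_m(\mathcal C_v).$$
Here each cluster is counted in full, even if it is not contained in $[0,k)$.

*Step 1: expansion of $Q$.* Let $M_j(k)=\sum_{v\in\mathcal A_j(k)}(V_m(\mathcal C_v)-\rho_m)$. Note that $\sum_{j\ge1}U_j(Kn)\le Kn$. Lemma 2.2, (14) and Cauchy–Schwarz give
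$$\mathbf E\sum_{1\le j\le Kr}\max_{k\le Kn}|M_j(k)|\le C\sqrt{\frac xr}\sum_{1\le j\le Kr}\sqrt{\mathbf E[U_j(Kn)]}\le C\sqrt{\frac xr}\,\sqrt{Kr\cdot Kn}=CK\ell.$$
By Lemma 4.1, it follows that $Q(k)=\rho_m\sum_{j\ge q}U_j(k)+O_{\mathbf P}(\ell)$ uniformly in $k\le T$. By (14), replacing $\rho_m$ by $2c$ costs at most $CT/r=O_{\mathbf P}(\ell)$. By (11) and (13),
$$\sum_{j\ge q}U_j(k)=\frac k2-(q-1)L(k)+O_{\mathbf P}(\ell+q^2x)$$
uniformly in $k$. Since $2q=\log_ba_n+O(1)$, $q^2x=o(\ell)$ and $L(T)=O_{\mathbf P}(\ell)$, we conclude that
$$\max_{k\le T}\big|Q(k)-ck+cL(k)\log_ba_n\big|=O_{\mathbf P}(\ell).\tag{15}$$

*Step 2: an upper bound for initial intervals.* There are at most $b^J$ words of length less than $J$. A vertex of level $s\ge J$ belongs to the cluster of an ascent of level $s-m\ge q$. This ascent is one of its ancestors, so it has smaller rank. Hence $\#Y([0,k))\le b^J+Q(k)$, and (15) gives
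$$\max_{k\le T}\Delta_n([0,k))^+=O_{\mathbf P}(\ell).\tag{16}$$

*Step 3: a lower bound for the whole forest.* For $1\le i\le s$, set $Q_{i,s}=\sum_{v\in\mathcal A_i(T)}V_{s-i}(\mathcal C_v)$. Then $Q(T)=\sum_{s\ge J}Q_{s-m,s}$. Each cluster of level $i+1$ is a subcluster of exactly one cluster of level $i$. Therefore
$$Q_{i+1,s}-Q_{i,s}=\sum_{v\in\mathcal A_i(T)}\Gamma_{s-i}(\mathcal C_v),\qquad 1\le i<s.$$
Summing over $i<s-m$ and $s\ge J$, we get
$$0\le Q(T)-\sum_{s\ge J}Q_{1,s}\le\sum_{v\text{ ascent}}\ \sum_{p>m}\Gamma_p(\mathcal C_v)=O_{\mathbf P}(\ell).\tag{17}$$
Indeed, by Lemma 2.2 (i), (9) and (14), the ascents of rank less than $Kn$ contribute at most $Kn(\rho_m-2c)\le CK\ell$ in expectation.

It remains to bound the overlap between distinct clusters of level $1$, namely
$$\Xi=\sum_{s\ge J}Q_{1,s}-\#\{y\in Y([0,T)):|y|\ge J\}\ge0.$$
A cluster of level $1$ that visits a word contains an ascent located at that word. So $\Xi$ is at most the number of pairs of ascents that lie in distinct clusters of level $1$ and share a position of length at least $J$.

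Given the genealogy and the signs, two ascents of level $s$ in distinct clusters of level $1$ have independent uniform positions in $\{1,\dots,b\}^s$. The conditional mean of $\Xi$ is thus at most
$$\sum_{s\ge J}b^{-s}U_s(T)^2\le b^{-J}\Big(\sum_{s\ge J}b^{-(s-J)/2}U_s(T)\Big)^2 .$$
By (11) and (13), the sum in brackets is $O_{\mathbf P}(\ell+Jx)=O_{\mathbf P}(\ell)$. Since $b^J\ge\ell$, the conditional Markov inequality gives $\Xi=O_{\mathbf P}(\ell)$. Together with (15) and (17), this proves
$$\Delta_n([0,T))^-=O_{\mathbf P}(\ell).\tag{18}$$

*Step 4: mirror symmetry.* Reversing the order of the trees and of all groups of siblings preserves the law of the marked forest. The set $[k,T)$, together with the strict ancestors of $u_k$, is an initial interval of the reversed forest. Removing these ancestors increases $\Delta_n$ by at most $c$ times their number. So (16) and Lemma 4.1 give
$$\max_{k\le T}\Delta_n([k,T))^+=O_{\mathbf P}(\ell).\tag{19}$$
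Now observe that
$$\Delta_n([0,k))+\Delta_n([k,T))-\Delta_n([0,T))=\#\big(Y([0,k))\cap Y([k,T))\big)\ge0 .$$
By (16), (18) and (19), both the size of this intersection and $|\Delta_n([0,k))|$ are $O_{\mathbf P}(\ell)$, uniformly in $k$.

Any two disjoint intervals $I,I'$ lie on opposite sides of some rank $k$. Hence $\Delta_n(I\cup I')=\Delta_n(I)+\Delta_n(I')+O_{\mathbf P}(\ell)$, uniformly in such pairs. Taking $I=[0,i)$ and $I'=[i,k)$ bounds $\Delta_n$ on all intervals. A second application bounds it on unions of two intervals. ∎

### 4.3 Conditioning on the size.

Call a set function *admissible* if it has the form
$$\Delta(A)=\iota\,\#Y(A)+\sum_{v\in A}f(Y_v),$$
with $\iota\in\{0,1\}$ and $f:\mathbb W\to\mathbb R$ deterministic.

**Lemma 4.4.** *Let $\eta\in(0,1)$. For all sufficiently large $n$, all admissible $\Delta$ and all $y>0$,*
$$\mathbf P_n\Big(\max_{k\le n}|\Delta([0,k))|>22y\Big)\le C\eta+C_\eta\,\mathbf P\big(\|\Delta\|_{F_n}>y\big).$$

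**Proof.** Explore $\tau$ in depth-first order. Call a vertex *pending* at time $k$ if it is outside $[0,k)$ and its parent is in $[0,k)$. Let $p=\lceil\eta x\rceil$, and let $\zeta$ be the first time at which at least $3p$ vertices are pending, with $\zeta=\infty$ if there is no such time.

By the cycle lemma [17, Section 6.1], under $\mathbf P_n$ a uniform cyclic shift of $(k_{u_i}-1)_{i<n}$ has the law of the steps of $S$ given $S_n=-1$. If $\zeta=\infty$, all partial sums of the shifted sequence are at most $3p+2$ in absolute value. By (5), for large $n$,
$$\mathbf P_n(\zeta=\infty)\le\mathbf P\big(|S_{\lfloor n/2\rfloor}|\le3p+2\ \big|\ S_n=-1\big)\le C\eta.\tag{20}$$

On $\{\zeta<\infty\}$, split the pending vertices at time $\zeta$ into the first $p$, the next $p$, and the rest. Together with their descendants, these three groups form intervals $A_1,A_2,A_3$. Set $A_0=[0,\zeta)$. Under $\mathbf P$ and given the marks of $A_0$, the three marked forests $A_1,A_2,A_3$ are independent, and each consists of at least $p$ independent GW-trees.

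For $i\in\{1,2,3\}$, let $E_i$ be the following event: $\zeta<\infty$, and $|\Delta(I\cup I')|>y$ for some intervals $I\subset A_j$ and $I'\subset A_{j'}$ with $j,j'\ne i$. This event is determined by the marks outside $A_i$. Condition on those marks and apply Lemma 2.3 (iii) to $\#A_i$. We get
$$\mathbf P(E_i,\ \#\tau=n)\le\frac{C_\eta}n\mathbf P(E_i)\le\frac{C_\eta}n\,\beta,\qquad\text{where }\beta=\mathbf P(\|\Delta\|_\tau>y).$$
By (6), $\mathbf P_n(E_i)\le C_\eta\min(1,x\beta)$. An interval of a tree of $F_n$ is an interval of $F_n$, so
$$\mathbf P(\|\Delta\|_{F_n}>y)\ge1-(1-\beta)^x\ge\tfrac12\min(1,x\beta).$$
Hence $\mathbf P_n(E_i)\le C_\eta\mathbf P(\|\Delta\|_{F_n}>y)$.

Finally, suppose that $\zeta<\infty$ and that no $E_i$ occurs. Fix $k$ and set $I_j=[0,k)\cap A_j$. Every pair $j,j'$ misses some $i\in\{1,2,3\}$, so $|\Delta(I_j\cup I_{j'})|\le y$ for all $j,j'$. Bonferroni's inequalities give
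$$0\le\sum_{j=0}^3\Delta(I_j)-\Delta([0,k))\le\sum_{j<j'}\big(\Delta(I_j)+\Delta(I_{j'})-\Delta(I_j\cup I_{j'})\big)\le18y.$$
Thus $|\Delta([0,k))|\le22y$. With (20), this proves the lemma. ∎

### 4.4 Proof of Theorem 1.1.

The function $\Delta_n$ is admissible, and $\Delta_n([0,k))=R(k)-ck+cL(k)\log_ba_n$. Apply Lemma 4.4 with $y=K\ell_n$. By Proposition 4.3,
$$\limsup_{K\to\infty}\ \limsup_{n\to\infty}\ \mathbf P_n\Big(\max_{k\le n}|\Delta_n([0,k))|>22K\ell_n\Big)\le C\eta .$$
Since $\eta$ is arbitrary, the theorem follows. ∎

## 5 The local time at the root: proof of Theorem 1.2.

### 5.1 Convergence.

Fix $\varepsilon>0$ and let $q=\lceil\varepsilon r\rceil$. Set
$$\mathcal L^{(n)}_s=\frac{L(\lfloor ns\rfloor)}\ell,\qquad\mathcal L^{(n,\varepsilon)}_s=\frac{N_q(\lfloor ns\rfloor)}{(2q-1)\ell}.$$
We have $(2q-1)\ell\sim2\varepsilon n$, and a.s. the set $\{t:|W_t|=\varepsilon\}$ is Lebesgue-null. So (1) implies that $\mathcal L^{(n,\varepsilon)}\to\mathcal L^\varepsilon$ in law under $\mathbf P_n$. This holds jointly with (1), and jointly for finitely many values of $\varepsilon$.

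Consider the admissible function
$$\Delta(A)=\sum_{v\in A}\big(\mathbf 1_{\{h(v)<q\}}-(2q-1)\mathbf 1_{\{h(v)=0\}}\big).$$
It is additive, so (12) gives, for $\delta>0$ and integers $K\ge1$,
$$\mathbf P\big(\|\Delta\|_{F_n}>\delta(2q-1)\ell\big)\le\mathbf P(T>Kn)+\frac{C_K\,q}{\delta r}.$$
Insert this bound in Lemma 4.4. Let $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$, and then $\eta\to0$. We obtain, for every $\delta>0$,
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \mathbf P_n\big(\|\mathcal L^{(n)}-\mathcal L^{(n,\varepsilon)}\|_\infty>\delta\big)=0.\tag{21}$$

By the triangle inequality and the portmanteau theorem, (21) shows that $(\mathcal L^\varepsilon)$ is Cauchy in probability for the uniform norm as $\varepsilon\to0$. Its limit $\mathcal L$ is continuous and nondecreasing. By (21) and the approximation theorem [3, Theorem 3.2], $\mathcal L^{(n)}\to\mathcal L$ in law, jointly with (1). Since $\log a_n/\log n\to(\gamma-1)/\gamma$, Theorem 1.1 now gives the convergence stated in Theorem 1.2.

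**Remark 5.1.** Under the assumptions of [12, Theorem 1.2], equip the range with the distance $d_{\rm gr}/r_n$ and the measure $\frac1n\sum_v\delta_{Y_v}$. That theorem states that it converges in the pointed Gromov–Hausdorff–Prokhorov sense to the reflected Brownian cactus built from $(H,W)$. In this cactus, the ball of radius $\varepsilon$ about the root has mass $2\varepsilon\mathcal L^\varepsilon_1$, and the corresponding sphere is a.s. null. So $\mathcal L_1^{(n,\varepsilon)}$ converges jointly with the rescaled range. By (21) and Theorem 1.1, so does $(R(n)-cn)/(\ell_n\log_bn)$. Its limit is a function of the cactus.

### 5.2 Positivity.

We first show that, for a single unconditioned tree,
$$\mathbf E\big[L(\#\tau)\wedge\ell_k\big]\le Cr_k,\qquad k\ge1.\tag{22}$$
By (13), there is $K\ge1$ such that, for every $k$, the forest $F_k$ has more than $K\ell_k$ vertices of level $0$ with probability at most $1/4$. Its $x_k$ trees are independent, so $\mathbf P(L(\#\tau)>K\ell_k)\le1/x_k$. Therefore
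$$\mathbf E\big[L(\#\tau)\wedge K\ell_{2^i}\big]\le K\ell_1+\sum_{t<i}K\ell_{2^{t+1}}/x_{2^t}\le Cr_{2^i},$$
and (22) follows by regular variation.

Fix $s\in(0,\frac12]$ and $\eta,\delta\in(0,1)$, and set $j=\lfloor\eta r_n\rfloor$ and $k=\lfloor\delta n\rfloor$. Consider the event
$$E=\Big\{\#\tau>\lfloor n/2\rfloor,\quad L(\lfloor ns\rfloor)\le\ell_k,\quad\max_{i<\lfloor ns\rfloor}h(u_i)>j\Big\}.$$
On $E$, one of the first $\lfloor\ell_k\rfloor$ vertices of level $0$ has a child whose cluster satisfies $V_j>0$. Each such vertex has one child on average. The branching property, (22) and Lemma 3.2 give, for large $n$,
$$\mathbf P(E)\le\mathbf E\big[L(\#\tau)\wedge\ell_k\big]\,\mathbf P(V_j>0)\le C_\eta\frac{r_k}{x_nr_n}.$$

The event $E$ is determined by the marks of the first $\lfloor n/2\rfloor$ vertices. Given these marks, the rest of $\tau$ is a forest of independent GW-trees. By Lemma 2.3 (ii) and (6),
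$$\mathbf P_n(E)\le Cx_n\mathbf P(E)\le C_\eta\,r_k/r_n.$$
Now let $n\to\infty$ and use the joint convergence proved in Section 5.1. The portmanteau theorem yields
$$\mathbf P\Big(\mathcal L_s<\tfrac12\delta^{\frac{\gamma+1}{2\gamma}},\ |W_{s/2}|>\eta\Big)\le C_\eta\,\delta^{\frac{\gamma-1}{2\gamma}}.$$
Let $\delta\to0$ and then $\eta\to0$. Since $H_{s/2}>0$, we have $W_{s/2}\ne0$ a.s., and so $\mathbf P(\mathcal L_s=0)=0$. As $\mathcal L$ is nondecreasing, a.s. $\mathcal L_s>0$ for all $s>0$. This completes the proof of Theorem 1.2. ∎
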